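\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}

\begin{document}

\title[Expansions at conical boundary points]{A short proof of the asymptotic expansion of harmonic functions at conical boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriventsov and Li proved that a harmonic function with zero Dirichlet data has a well-defined order of vanishing at a boundary point with a tangent cone. They also proved that, if this order is finite and the boundary approaches the cone at a H\"older rate, then the function has a homogeneous leading term. We give a short proof of both results using only the maximum principle and separation of variables. A barrier shows that the traces on consecutive dyadic spheres are related, up to a small error, by one fixed self-adjoint operator, and both theorems follow from this recursion. The expansion is obtained for every Lipschitz graphical cone, with no $C^{1,\mathrm{Dini}}$ or semiconvexity assumption.
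\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and an open set $\Omega\subset\bR^d$ whose boundary contains the origin. We study the behavior near $0$ of functions satisfying
\begin{equation}\label{eq-dir}
	\begin{cases}
		\Delta u=0 &\text{in } \Omega\cap B_2,\\
		u=0 &\text{on } \p\Omega\cap B_2.
	\end{cases}
\end{equation}
At an interior point, the Taylor series of a harmonic function starts with a homogeneous harmonic polynomial, and leading terms of this kind exist for large classes of elliptic equations \cite{Bers,Han}. On the boundary, they were obtained by Felli and Ferrero \cite{FF} for $C^{1,\alpha}$ perturbations of regular cones, and by Kenig and Zhao \cite{KZ} for $C^{1,\mathrm{Dini}}$ domains. Kriventsov and Li \cite{KL} showed that, for solutions vanishing to finite order, it is enough to control $\p\Omega$ at the single point $0$. Our purpose is to give an elementary proof of their theorem. We first describe the setting.

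\begin{assumption}\label{ass-cone}
	The cone $\Gamma$ has the form $\{t>0\}$, where $t(x)=x_d-g(x')$ and $g:\bR^{d-1}\to\bR$ is positively $1$-homogeneous and Lipschitz with constant $L$.
\end{assumption}

\begin{definition}\label{def-conical}
	The point $0$ is \emph{conical with cone $\Gamma$} if there is a positive function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that for all small $r$
	\begin{equation}\label{eq-sandwich}
		\{t\geq r\omega(r)\}\cap B_{2r}\subset\Omega
		\qquad\text{and}\qquad
		\overline\Omega\cap B_{2r}\subset\{t>-r\omega(r)\}.
	\end{equation}
	It is \emph{$\alpha$-conical}, where $\alpha>0$, if one can take $\omega(r)=Cr^\alpha$.
\end{definition}

\begin{remark}
	In \cite{KL} these conditions are stated by asking that the Hausdorff distance between $\p\Omega\cap B_r$ and $\p\Gamma\cap B_r$ be $o(r)$ or $O(r^{1+\alpha})$. Since $t$ is Lipschitz, this gives $|t|<r\omega(r)$ on $\p\Omega\cap B_{2r}$ with $\omega$ as above. The set $\{\pm t\geq r\omega(r)\}\cap B_{2r}$ is star-shaped about $\pm re_d$, so it lies either in $\Omega$ or outside $\overline\Omega$. Thus \eqref{eq-sandwich} only records that $\Omega$ is on the same side as $\Gamma$. This convention is implicit in \cite{KL}, where both inclusions are used. It cannot be dropped, because $\Gamma$ and $\bR^d\setminus\overline\Gamma$ have the same boundary.
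\end{remark}

Let $0<\lambda_1\leq\lambda_2\leq\cdots\to\infty$ be the Dirichlet eigenvalues of the cross-section $\Sigma=\Gamma\cap\p B_1$. The \emph{characteristic constants} of $\Gamma$ are the numbers $m_j>0$ with $m_j(m_j+d-2)=\lambda_j$. Eigenfunctions are extended by zero outside $\Sigma$, and $u$ is extended by zero outside $\Omega$. The boundary condition in \eqref{eq-dir} may be taken either continuously or in the weak $H^1$ sense. We always assume that $u$ does not vanish identically near $0$, which is needed to define the doubling index
\[
	N_u(r)=\frac{\fint_{\p B_r}u^2}{\fint_{\p B_{r/4}}u^2}.
\]
The first result identifies the order of vanishing. It is \cite[Theorem~1.3]{KL}.

\begin{theorem}\label{thm-hom}
	Let $0$ be conical with a cone $\Gamma$ satisfying Assumption \ref{ass-cone}, and let $u$ solve \eqref{eq-dir}. As $r\to0$, either $N_u(r)\to\infty$, or $N_u(r)\to4^{2m}$ for a characteristic constant $m$ of $\Gamma$.
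\end{theorem}

The main result is the expansion. To state the rate, let $\gamma=\gamma(d,L)$ be the first characteristic constant of the circular cone
\[
	K=\{x_d>-(L+1)|x'|\}.
\]
Since $K$ is strictly wider than a half-space, $0<\gamma<1$. We write $m^+$ for the smallest characteristic constant of $\Gamma$ larger than $m$.

\begin{theorem}\label{thm-exp}
	Let $0$ be $\alpha$-conical with a cone $\Gamma$ satisfying Assumption \ref{ass-cone}, and let $u$ solve \eqref{eq-dir}. Then either $N_u(r)\to\infty$ as $r\to 0$, or there are a characteristic constant $m$ and a Dirichlet eigenfunction $\psi\not\equiv0$ of $\Sigma$, with eigenvalue $m(m+d-2)$, such that
	\begin{equation}\label{eq-exp}
		\bigl|u(x)-|x|^m\psi(x/|x|)\bigr|\leq C|x|^{m+\sigma}\quad\text{in }B_1
	\end{equation}
	for every $0<\sigma<\min\{\gamma\alpha,\,m^+-m\}$. Here $C$ depends on $u$, $\Omega$, and $\sigma$.
\end{theorem}

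Taking $\alpha_0=\sigma/\alpha\in(0,1)$ gives the remainder $O(|x|^{m+\alpha_0\alpha})$ of \cite[Theorem~1.6]{KL}. That theorem assumes in addition that $d\geq3$ and that $g$ is $C^{1,\mathrm{Dini}}$ or semiconvex. Some rate of convergence to the cone is necessary, by the example in \cite[Theorem~1.9]{KL}, which we do not revisit.

In \cite{KL}, Theorem \ref{thm-hom} comes from two compactness arguments and the rigidity of two frequency functions on $\Gamma$. The expansion then requires a change of variables, gradient bounds and series expansions for the Green's function of $\Gamma$, De Giorgi and reverse H\"older estimates, and the theorem of \cite{FF}. None of these is used here. We show with one barrier that the trace of $u$ on $\p B_{r/2}$ is, up to a small error, the image of its trace on $\p B_r$ under a self-adjoint operator $T$ whose nonzero eigenvalues are $2^{-m_j}$. Theorem \ref{thm-hom} follows by expanding the square $\|(T^2-\mu^2)f\|^2$, and Theorem \ref{thm-exp} by summing geometric series.

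The ingredients have a history. Comparison with a model solution at every scale is the method of Campanato and Caffarelli \cite{Caf}; see \cite{LZ} for boundaries that are regular at one point. The idea that the doubling index cannot cross a non-characteristic value is taken from \cite{KL}, which follows Lin and Shen \cite{LS}. It is a form of Simon's three-annulus lemma \cite{Simon}; related inequalities on cones appear in \cite{Xu} and \cite[Appendix~B]{CLW}. Our last step is the classical asymptotic integration of a perturbed difference equation, as in \cite{Cof}. The closest recent argument is that of Li \cite[Proposition~4.1]{Li} for the Neumann problem on $C^{1,\mathrm{Dini}}$ domains, which also tracks spherical Fourier coefficients. It takes the limit of the doubling index as an input, and relies on flattening and boundary $C^1$ estimates, which are unavailable here. For $C^1$ domains, Jeznach and Tolsa \cite{JT} obtain the limiting homogeneity through a frequency function.

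Section \ref{sec-approx} establishes the recursion for the traces. Theorem \ref{thm-hom} is proved in Section \ref{sec-hom}, and Theorem \ref{thm-exp} in Section \ref{sec-exp}.

\section{Harmonic approximation on the tangent cone}\label{sec-approx}

\subsection{Traces on spheres and separation of variables}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\p B_1)$ with normalized surface measure. For a function $v$, write $v_r(\theta)=v(r\theta)$ for $\theta\in\p B_1$, and set
\[
	H(r)=\|u_r\|.
\]
Call $h$ a \emph{$\Gamma$-solution in $B_r$} if it is continuous on $\overline{B_r}$, harmonic in $\Gamma\cap B_r$, and zero outside $\Gamma$. Let $\psi_j$ be orthonormal eigenfunctions corresponding to the $\lambda_j$. They form a basis of $L^2(\Sigma)$, and since $\Gamma$ is Lipschitz, each $|x|^{m_j}\psi_j(x/|x|)$ is a $\Gamma$-solution. We use three classical facts; for the potential theory, see \cite[Chapters~3 and~6]{AG}.

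\smallskip
(a) If $v$ is $u$ or a $\Gamma$-solution, then $|v|$ and $v^2$ are subharmonic in the whole ball. Hence $\|v_r\|$ is nondecreasing in $r$, and comparison with the Poisson integral of $|v|$ gives
\begin{equation}\label{eq-sup}
	\sup_{B_{3r/4}}|v|\leq C(d)\|v_r\|.
\end{equation}
In particular $H>0$. For a weak solution, subharmonicity is meant in the sense of distributions. The resulting upper bounds on $|u|$ still hold at every point, since $u$ is continuous in $\Omega\cap B_2$ and zero outside $\Omega$.

\smallskip
(b) The Dirichlet problem with continuous data is classically solvable in a bounded open set with an exterior cone at each boundary point. This applies to $\Gamma\cap B_1$.

\smallskip
(c) Define an operator on $L^2(\p B_1)$ by
\[
	Tf=\sum_{j}2^{-m_j}\langle f,\psi_j\rangle\psi_j.
\]
It is self-adjoint, $\|T\|\leq1$, and its spectrum is $\{2^{-m_j}\}_j\cup\{0\}$. Every $\Gamma$-solution $h$ in $B_r$ satisfies
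\begin{equation}\label{eq-exact}
	h_{r/2}=Th_r,\qquad h_{r/4}=T^2h_r.
\end{equation}
Indeed, testing $\Delta h=0$ with $\zeta(|x|)\psi_j(x/|x|)$, $\zeta\in C_c^\infty(0,r)$, shows that $a(s)=\langle h_s,\psi_j\rangle$ solves $s^2a''+(d-1)sa'=\lambda_ja$. Being bounded, $a$ is a multiple of $s^{m_j}$.

\subsection{Approximation by a solution on the cone}

The following lemma is the only place where the geometry of $\Omega$ enters.

\begin{lemma}\label{lem-approx}
	Let $0$ be conical with cone $\Gamma$. For every small $r$ there is a $\Gamma$-solution $h$ in $B_r$ with
	\[
		\sup_{\overline{B_r}}|u-h|\leq C(d,L)\,\omega(r)^\gamma H(2r).
	\]
\end{lemma}

\begin{proof}
	Take $r$ so small that $\epsi:=\omega(r)\leq1/12$, and rescale so that $r=1$ and $H(2)=1$. By \eqref{eq-sandwich} and \eqref{eq-sup},
	\[
		\{t\geq\epsi\}\cap B_2\subset\Omega,\qquad
		\overline\Omega\cap B_2\subset\{t>-\epsi\},\qquad
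		|u|\leq C\ \text{ in }B_{3/2}.
	\]
	Choose a continuous $\chi:\bR^d\to[0,1]$ with $\chi=0$ on $\{t\leq\epsi\}$ and $\chi=1$ on $\{t\geq2\epsi\}$. Then $\chi u$ is continuous on $\overline{B_1}$ and vanishes on $\p\Gamma$. By (b), there is a $\Gamma$-solution $h$ in $B_1$ with $h=\chi u$ on $\p(\Gamma\cap B_1)$. We claim that
	\begin{equation}\label{eq-strip}
		|u|+|h|\leq C\epsi^\gamma\quad\text{on }\overline{B_1}\cap\{t\leq2\epsi\}.
	\end{equation}

	Both functions vanish where $t\leq-\epsi$. So fix $x\in\overline{B_1}$ with $-\epsi<t(x)\leq2\epsi$, and put
	\[
		z=x-3\epsi e_d,\qquad U=B_{3/2}\cap\{t>-\epsi\}.
	\]
	Then $|z|\leq5/4$ and $t(z)\leq-\epsi$. Every $y\in U$ has $t(y)>t(z)$, so
	\begin{equation}\label{eq-incone}
		y_d-z_d>g(y')-g(z')\geq-L|y'-z'|.
	\end{equation}
	Let $\phi>0$ be a first Dirichlet eigenfunction of the cap $K\cap\p B_1$, and define the barrier
	\[
		w(y)=|y-z|^\gamma\,\phi\Bigl(\frac{y-z}{|y-z|}\Bigr).
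	\]
	By \eqref{eq-incone}, for $y\in U$ the direction of $y-z$ stays in a fixed compact subset of the cap. Hence $w$ is positive and harmonic in $U$, and $w\geq c(d,L)>0$ on $\p U\cap\p B_{3/2}$, where $|y-z|\geq1/4$. Near the rest of $\p U$, the function $u$ vanishes. As $|u|$ is subharmonic, the maximum principle gives $|u|\leq Cw$ in $U$.

	In particular, $|h|\leq|u|\leq Cw$ on $\p(\Gamma\cap B_1)\subset U$. So $|h|\leq Cw$ on $\overline{\Gamma\cap B_1}$, while $h=0$ elsewhere. Since $w(x)=(3\epsi)^\gamma\phi(e_d)$, this proves \eqref{eq-strip}.

	Finally, $u-h$ is harmonic in $D=B_1\cap\{t>2\epsi\}$ and continuous on $\overline D$. At a point of $\p D$, either $t=2\epsi$ and \eqref{eq-strip} applies, or the point lies on $\p B_1$ and $u=h$ there. Thus $|u-h|\leq C\epsi^\gamma$ on $\overline D$ as well.
\end{proof}

Lemma \ref{lem-approx}, \eqref{eq-exact}, and $\|T\|\leq1$ give the recursion we need: for all small $r$,
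\begin{equation}\label{eq-rec}
	\|u_{r/2}-Tu_r\|+\|u_{r/4}-T^2u_r\|\leq C\omega(r)^\gamma H(2r).
\end{equation}

\section{Convergence of the doubling index}\label{sec-hom}

We now prove Theorem \ref{thm-hom}. Set
\[
	q(r)=\frac{H(r/2)}{H(r)}\in(0,1],\qquad\text{so that}\qquad N_u(r)=\bigl(q(r)\,q(r/2)\bigr)^{-2}.
\]

\begin{lemma}\label{lem-three}
	Let $\kappa>0$, and suppose that $\mu\in(0,1]$ is not an eigenvalue of $T$. There are $c,r_0>0$ such that, whenever $r<r_0$ and $q(2r)\geq\kappa$,
	\begin{equation}\label{eq-three}
		q(r)^2\bigl(q(r/2)^2-\mu^2\bigr)\geq\mu^2\bigl(q(r)^2-\mu^2\bigr)+c.
	\end{equation}
	In particular, for such $r$, if $q(r)\geq\mu$ then $q(r/2)\geq\mu$.
\end{lemma}

\begin{proof}
	Let $f=u_r/H(r)$, a unit vector. Since $H(2r)\leq H(r)/\kappa$, \eqref{eq-rec} shows that $\|Tf\|$ and $\|T^2f\|$ are within $C\omega(r)^\gamma/\kappa$ of $q(r)$ and $q(r)q(r/2)$, respectively. All four numbers lie in $[0,1]$. As $T$ is self-adjoint,
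	\begin{align*}
		\|(T^2-\mu^2)f\|^2
		&=\|T^2f\|^2-2\mu^2\|Tf\|^2+\mu^4\\
		&\leq q(r)^2q(r/2)^2-2\mu^2q(r)^2+\mu^4+C\omega(r)^\gamma/\kappa.
	\end{align*}
	Because $\mu^2$ is not in the spectrum of $T^2$, the left side is at least a constant $2c>0$ independent of $r$. Choose $r_0$ so that the last term is at most $c$ for $r<r_0$, and rearrange.
\end{proof}

Suppose from now on that $N_u(r)$ does not tend to infinity. We show that
\begin{equation}\label{eq-limit}
	\lim_{r\to0}q(r)=2^{-m}\quad\text{for some characteristic constant }m.
\end{equation}
This gives $N_u(r)\to4^{2m}$, which is Theorem \ref{thm-hom}.

\subsection{Step 1: A lower bound}

Since $\liminf_{r\to0}N_u(r)<\infty$, there is $\mu\in(0,1)$, not an eigenvalue of $T$, such that $q(2\rho)q(\rho)\geq\mu$ for some arbitrarily small $\rho$. Both factors are then at least $\mu$. Fix such a $\rho$ below the radius $r_0$ given by Lemma \ref{lem-three} with $\kappa=\mu$. By induction, the lemma yields $q(2^{-k}\rho)\geq\mu$ for all $k\geq0$. If $2^{-k-1}\rho<r\leq2^{-k}\rho$, the monotonicity of $H$ gives
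\[
	q(r)\geq\frac{H(2^{-k-2}\rho)}{H(2^{-k}\rho)}\geq\mu^2.
\]
So $q$ is bounded below near $0$. With this lower bound as $\kappa$, the hypothesis $q(2r)\geq\kappa$ of Lemma \ref{lem-three} holds for all small $r$.

\subsection{Step 2: The limit}

Suppose that $q$ has no limit at $0$. Choose $0<a<b$, neither of them a characteristic constant, with
\[
	\liminf_{r\to0}q(r)<2^{-b}<2^{-a}<\limsup_{r\to0}q(r).
\]
By Lemma \ref{lem-three}, there is $r_0\in(0,1)$ such that each of the inequalities $q\geq2^{-a}$ and $q\geq2^{-b}$ passes from $r$ to $r/2$ whenever $r<r_0$.

Pick $\rho<r_0$ with $q(\rho)\geq2^{-a}$. Then $H(2^{-k}\rho)\geq2^{-ka}H(\rho)$ for all $k\geq0$, so by monotonicity $H(r)\geq cr^a$ for all $r\leq\rho$, with some $c>0$.

On the other hand, there are arbitrarily small $r$ with $q(r)<2^{-b}$. For such $r$ we must have $q(2^kr)<2^{-b}$ for every $k\geq0$ with $2^kr<r_0$. Choosing $n$ with $r_0/2\leq2^nr<r_0$, we get
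\[
	cr^a\leq H(r)=H(2^nr)\prod_{k=1}^nq(2^kr)\leq H(r_0)\,(2r/r_0)^b.
\]
This is impossible for small $r$, since $a<b$.

Hence $q(r)$ tends to some $\mu\in(0,1]$. If $\mu$ were not an eigenvalue of $T$, letting $r\to0$ in \eqref{eq-three} would give $0\geq c$. This proves \eqref{eq-limit} and Theorem \ref{thm-hom}. \qed

\section{Proof of Theorem \ref{thm-exp}}\label{sec-exp}

Let $\omega(r)=Cr^\alpha$, and suppose that $N_u(r)$ does not tend to infinity. Take $m$ from \eqref{eq-limit}, fix $\sigma$ as in the theorem, and set
\[
	r_k=2^{-k},\qquad F_k=u_{r_k},\qquad\nu=2^{-m-\sigma}.
\]
Then $2^{-m^+}<\nu<2^{-m}$. By \eqref{eq-limit},
\begin{equation}\label{eq-root}
	\|F_k\|^{1/k}=H(r_k)^{1/k}\to2^{-m}.
\end{equation}
So the $k$th root of $\omega(r_k)^\gamma H(2r_k)$ tends to $2^{-m-\gamma\alpha}<\nu$. With \eqref{eq-rec}, this gives for all large $k$
\begin{equation}\label{eq-geo}
	\omega(r_k)^\gamma H(2r_k)\leq C\nu^k
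	\qquad\text{and}\qquad
	\|F_{k+1}-TF_k\|\leq C\nu^k.
\end{equation}

\subsection{The expansion on dyadic spheres}

For each of the finitely many $j$ with $m_j\leq m$, the numbers $a_k=2^{km_j}\langle F_k,\psi_j\rangle$ satisfy
\[
	|a_{k+1}-a_k|=2^{(k+1)m_j}\bigl|\langle F_{k+1}-TF_k,\psi_j\rangle\bigr|\leq C(2^{m_j}\nu)^k.
\]
Since $2^{m_j}\nu<1$, they converge to a limit $c_j$, and $|a_k-c_j|\leq C(2^{m_j}\nu)^k$.

Let $G_k$ be the projection of $F_k$ onto the orthogonal complement of these $\psi_j$ in $L^2(\p B_1)$. This projection commutes with $T$, and on its range $T$ has norm $2^{-m^+}$. Thus
\[
	\|G_{k+1}\|\leq2^{-m^+}\|G_k\|+C\nu^k,
\]
and $2^{-m^+}<\nu$ gives $\|G_k\|\leq C\nu^k$. Altogether,
\begin{equation}\label{eq-sphere}
	\Bigl\|F_k-\sum_{m_j\leq m}c_j2^{-km_j}\psi_j\Bigr\|\leq C\nu^k.
\end{equation}
A nonzero $c_j$ with $m_j<m$ would make the limit in \eqref{eq-root} at least $2^{-m_j}>2^{-m}$. If all $c_j$ were zero, that limit would be at most $\nu<2^{-m}$. Therefore only terms with $m_j=m$ occur in \eqref{eq-sphere}, and $\psi=\sum_{m_j=m}c_j\psi_j$ is a nonzero eigenfunction. It equals $\lim_k2^{km}F_k$, so it does not depend on $\sigma$. With $P(x)=|x|^m\psi(x/|x|)$, \eqref{eq-sphere} reads
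\[
	\|(u-P)_{r_k}\|\leq C\nu^k.
\]

\subsection{The pointwise estimate}

For large $k$, let $h$ be given by Lemma \ref{lem-approx} with $r=r_k$. By \eqref{eq-geo}, $|u-h|\leq C\nu^k$ on $\overline{B_{r_k}}$. So $h-P$ is a $\Gamma$-solution in $B_{r_k}$ with $\|(h-P)_{r_k}\|\leq C\nu^k$. Applying \eqref{eq-sup} to it, we obtain
\[
	|u-P|\leq|u-h|+|h-P|\leq C\nu^k=Cr_k^{m+\sigma}\quad\text{in }B_{r_k/2}.
\]
Given a small $x\neq0$, choose $k$ with $r_k/4\leq|x|<r_k/2$. This gives \eqref{eq-exp} near $0$, and hence in $B_1$, where $u$ and $P$ are bounded. \qed

\end{document}
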